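\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cutdef}{\operatorname{def}}
\title{On the number of central digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In 1967, Hoffman posed the problem of enumerating the zero-one matrices $A$ with $A^2=J$, the all-ones matrix. These are the adjacency matrices of central digraphs, and they correspond to finite central groupoids. We solve the problem asymptotically, on the logarithmic scale, by proving that there are $k^{k^3/3}e^{O(k^3)}$ such matrices of order $k^2$. We obtain the corresponding estimate for $A^2=\lambda J$, for every fixed $\lambda$ and all feasible orders. We also show that almost every central digraph has a directed cut containing nearly a third of its edges, the largest proportion possible. The upper bound rests on a local dichotomy: at each vertex, either the incoming or the outgoing edges have a short description.
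\end{abstract}

\section{Introduction}

This paper counts the digraphs in which any two vertices are joined by a unique walk of length two. Our digraphs may have loops, but not multiple edges.

\begin{defn}
A digraph is \emph{$\lambda$-central} if, for all vertices $u$ and $v$, possibly equal, it has exactly $\lambda$ walks of length two from $u$ to $v$. Equivalently, its adjacency matrix satisfies $A^2=\lambda J$. A $1$-central digraph is called \emph{central}.
\end{defn}

Such a matrix commutes with $J$, so all in-degrees and out-degrees are equal to some integer $k$, and the number of vertices is $n=k^2/\lambda$. The standard central digraph has vertex set $[k]^2$ and edges $(x,y)\to(y,z)$.

Hoffman~\cite{Hoffman} raised the problem of enumerating the zero-one solutions of $A^2=J$ in 1967. In the same year, Evans~\cite{Evans} introduced \emph{central groupoids}, the sets with a binary operation satisfying $(xy)(yz)=y$. Knuth~\cite{Knuth} showed that the two notions are equivalent: the product $uv$ is the middle vertex of the walk from $u$ to $v$. Shader~\cite{Shader} then constructed non-standard solutions for every $k\ge3$. Related matrix equations were studied by Ryser~\cite{Ryser} and Mendelsohn~\cite{Mendelsohn}, and the subject is surveyed by Curtis, Drew, Li and Pragel~\cite{CDLP}.

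Progress on the enumeration itself has come from small cases and special families. Up to isomorphism, there are $6$ central digraphs with $k=3$ (see~\cite{Boykett,CDLP}) and $3492$ with $k=4$. The latter count appears in the work of K\"undgen, Leander and Thomassen~\cite{KLT}. They also disproved two conjectures that would have described all central digraphs, one by switchings of the standard example and one by extensions of smaller examples. Most recently, Siehler~\cite{Siehler} constructed a new arithmetic family. To our knowledge, the rate of growth of the number of central digraphs has not been determined before.

\begin{defn}
For $\lambda\mid k^2$, let $C(k,\lambda)$ be the number of $\lambda$-central digraphs on the vertex set $[k^2/\lambda]$. Write $C(k)=C(k,1)$.
\end{defn}

\noindent Choosing the out-neighbourhoods freely gives
\[
 \log C(k)\le k^2\log\binom{k^2}{k}=(1+o(1))k^3\log k.
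\]
Our main result shows that the correct exponent is a third of this.

\begin{theorem}\label{thm:main}
We have $\log C(k)=\frac13k^3\log k+O(k^3)$.
\end{theorem}

Since $\log (k^2)!=O(k^2\log k)$, the same formula holds for the number of isomorphism classes of central digraphs, or of central groupoids, of order $k^2$. Theorem~\ref{thm:main} answers the asymptotic form of Hoffman's problem, up to a constant factor per edge. It does not give an exact count or a classification. We prove it as the case $\lambda=1$ of the following statement.

\begin{theorem}\label{thm:lambda}
Fix $\lambda\ge1$. If $\lambda\mid k^2$ and $n=k^2/\lambda$, then
\[
 \log C(k,\lambda)=\tfrac13nk\log k+O_\lambda(nk).
\]
\end{theorem}

The proof also reveals a structural feature of a typical solution. A \emph{directed cut} is the set of edges from $P$ to $Q$, where $P$ and $Q$ partition the vertex set. A directed cut of a $\lambda$-central digraph has at most $nk/3$ edges (see Section~\ref{sec:typical}), and this bound is nearly attained in almost every case.

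\begin{theorem}\label{thm:typical}
For every $\lambda\ge1$ there is a constant $K$ such that the following holds for large $k$ with $\lambda\mid k^2$. All but a proportion $e^{-nk}$ of the $\lambda$-central digraphs on $[n]$ have a directed cut with at least $(\frac13-\frac K{\log k})nk$ edges.
\end{theorem}

The upper bound is the main part of the paper. Roughly speaking, if the out-neighbourhood of a vertex $x$ is covered by a few other out-neighbourhoods, then the edges leaving $x$ are cheap to describe. If it is not, then a small sample of in-neighbourhoods quickly rules $x$ out as an out-neighbour of most vertices, and the edges entering $x$ are cheap to describe. The expensive edges therefore lie in a directed cut. We prove a weighted form of this dichotomy, which handles all intermediate cases at a bounded cost per edge.

Two of our techniques have earlier counterparts. When $\lambda=1$, every out-neighbourhood is independent in the graph whose cliques are generated by the sampled in-neighbourhoods. Ghosal, Lim and Tzalik~\cite{GLT} count translational tiles in a related way, by fixing a few translations and regarding the tile as a maximal independent set in the resulting graph. Exposing a set in random order is the method of Radhakrishnan~\cite{Radhakrishnan}, which was applied to designs by Linial and Luria~\cite{LinialLuria}. The proofs below are self-contained.

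In the other direction, we obtain an explicit bound by performing many switchings, of the kind considered in~\cite{CDLP,KLT}, at the same time.

\begin{theorem}\label{thm:lower}
For every $k\ge1$,
\[
 C(k)\ge\prod_{i=1}^k i^{(k-i)^2}=\left((1+o(1))\frac{k}{e^{11/6}}\right)^{k^3/3}.
\]
\end{theorem}

\paragraph{Organisation.} Section~\ref{sec:upper} contains the upper bound in Theorem~\ref{thm:lambda}, and Section~\ref{sec:typical} refines it to give Theorem~\ref{thm:typical}. The lower bounds are proved in Section~\ref{sec:lower}, together with a construction for $A^m=J$. Section~\ref{sec:conc} lists some questions that remain open.

\section{Upper bound}\label{sec:upper}

In this section and the next, $\lambda$ is fixed, $k$ is sufficiently large, and implicit constants depend only on $\lambda$. Logarithms are natural. Let $G$ be a $\lambda$-central digraph on $V=[n]$, and note that $n\le k^2$. We write $xy$ for the edge from $x$ to $y$, and $N^+(x)$ and $N^-(x)$ for the out- and in-neighbourhood of $x$. For $Y\subseteq V$, put $N^+(Y)=\bigcup_{y\in Y}N^+(y)$. By definition,
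\begin{equation}\label{eq:central}
 |N^+(u)\cap N^-(v)|=\lambda\qquad\text{for all }u,v\in V.
\end{equation}

We will assign a weight $w(G)$ to each $G$. We then show that no weight is much smaller than $k^{-nk/3}$, and that the sum of all the weights is at most $e^{O(nk)}$.

\subsection{Greedy covers and weights}

For each vertex $x$, we cover $N^+(x)$ greedily by out-neighbourhoods of smaller vertices. Put $U_1=N^+(x)$. Given $U_i$, stop if $|U_i\cap N^+(y)|<k^{2/3}$ for all $y<x$. Otherwise, let $y_i$ be the least vertex $y<x$ that maximises $|U_i\cap N^+(y)|$, and put
\[
 g_i=|U_i\cap N^+(y_i)|,\qquad U_{i+1}=U_i\setminus N^+(y_i).
\]
If the procedure stops at $U_{r+1}$, we call $((y_1,g_1),\dots,(y_r,g_r))$ the \emph{list} of $x$. Since $g_i\ge k^{2/3}$ and $\sum_i g_i\le k$, we have $r\le k^{1/3}$.

\begin{defn}\label{def:weights}
Let $e=xv$ be an edge. If $v\in U_i\setminus U_{i+1}$ with $i\le r$, put $U(e)=U_i$ and $\phi(e)=g_i/k$. If $v\in U_{r+1}$, call $e$ \emph{stray}, and put $U(e)=U_{r+1}$ and $\phi(e)=1/k$. In both cases, put
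\[
 \delta(e)=|U(e)|/k,\qquad \tau(e)=\max\{\phi(e),k^{-1/3}\}.
\]
The \emph{weights} of a vertex, of an edge and of $G$ are
\[
 \omega(x)=\max_{v\in N^+(x)}\frac{\delta(xv)^6}{k\,\tau(xv)^3},\qquad
 w(xv)=\max\{\phi(xv),\omega(v)\},\qquad
 w(G)=\prod_{e}w(e).
\]
\end{defn}

Informally, describing the edge $xv$ costs $\log(1/\phi(xv))$ if we use the list of $x$, and $\log(1/\omega(v))$ if we use the sample introduced below. Note that $\tau(e)=\phi(e)$ unless $e$ is stray, in which case $k\tau(e)^3=1$. Also, $\omega(x)$ is determined by the list of $x$.

\begin{obs}\label{obs:greedy}
If $e=xv$ and $y<x$, then $|U(e)\cap N^+(y)|\le\tau(e)k$. Moreover, $\prod_e\delta(e)\ge\exp(-nk)$.
\end{obs}
\begin{proof}
The first assertion follows from the choice of $y_i$ and the stopping rule. For the second, arrange $N^+(x)$ in the order in which its elements are removed, with $U_{r+1}$ last. If $v$ is the $j$th element from the end, then $|U(xv)|\ge j$. Hence $\prod_{v\in N^+(x)}\delta(xv)\ge k!/k^k\ge\exp(-k)$.
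\end{proof}

Let $\mathcal T$ be the set of triples $(x_1,x_2,x_3)$ of vertices, not necessarily distinct, such that $e_1=x_1x_2$, $e_2=x_2x_3$ and $e_3=x_3x_1$ are edges. By~\eqref{eq:central}, every edge occurs exactly $\lambda$ times in each of the three positions. In particular, $|\mathcal T|=\lambda nk$. For a given triple we abbreviate $\phi(e_i),\delta(e_i),\tau(e_i)$ to $\phi_i,\delta_i,\tau_i$. Reading indices modulo $3$, we have
\begin{equation}\label{eq:two-bounds}
 w(e_i)\ge\phi_i\qquad\text{and}\qquad
 w(e_i)\ge\omega(x_{i+1})\ge\frac{\delta_{i+1}^6}{k\tau_{i+1}^3}.
\end{equation}

\begin{lemma}\label{lem:triangle}
Every triple in $\mathcal T$ satisfies $w(e_1)w(e_2)w(e_3)\ge k^{-1}(\delta_1\delta_2\delta_3)^6$. Consequently,
\[
 w(G)\ge k^{-nk/3}\exp(-6nk).
\]
\end{lemma}
\begin{proof}
If none of the three edges is stray, then $w(e_i)\ge\phi_i\ge k^{-1/3}$ for each $i$. Otherwise, we may assume that $e_1$ is stray. By~\eqref{eq:two-bounds},
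\[
 w(e_3)\ge\delta_1^6\qquad\text{and}\qquad
 w(e_1)w(e_2)\ge\frac{\delta_2^6\phi_2}{k\tau_2^3}.
\]
The ratio $\phi_2/\tau_2^3$ equals $1$ if $e_2$ is stray, and equals $\phi_2^{-2}\ge1$ if not. This proves the first assertion. Multiplying over $\mathcal T$ gives $w(G)^{3\lambda}\ge k^{-\lambda nk}\prod_e\delta(e)^{18\lambda}$, and Observation~\ref{obs:greedy} completes the proof.
\end{proof}

\begin{prop}\label{prop:sum}
We have $\sum_Gw(G)\le e^{O(nk)}$, where the sum is over all $\lambda$-central digraphs on $V$.
\end{prop}

Lemma~\ref{lem:triangle} and Proposition~\ref{prop:sum} give $C(k,\lambda)\le k^{nk/3}e^{O(nk)}$, which is the upper bound in Theorem~\ref{thm:lambda}. The rest of this section proves the proposition.

\subsection{Blocked vertices}

We first choose the vertices whose in-neighbourhoods will be sampled.

\begin{lemma}\label{lem:sample}
There is a set $Z\subseteq V$ with $|Z|\le2nk^{-1/4}$ and the following property. For all $x\in V$ and $Y\subseteq V$, if $N^+(x)\setminus N^+(Y)$ is disjoint from $Z$, then it has at most $(|Y|+1)\sqrt k$ elements.
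\end{lemma}
\begin{proof}
Put each vertex in $Z$ independently with probability $k^{-1/4}$. There are at most $n^{s+1}$ pairs $(x,Y)$ with $|Y|=s$. A set of more than $(s+1)\sqrt k$ vertices misses $Z$ with probability at most $\exp(-(s+1)k^{1/4})$. The property therefore fails with probability at most
\[
 \sum_{s\ge0}\bigl(n\exp(-k^{1/4})\bigr)^{s+1}<\tfrac12.
\]
By Markov's inequality, the bound on $|Z|$ fails with probability at most $1/2$.
\end{proof}

Fix one such set $Z$ for each $G$.

\begin{defn}
A vertex $x$ is \emph{blocked} by $S\subseteq V$ if there is $z\in Z$ with $x\in N^-(z)$ and $|S\cap N^-(z)|\ge\lambda$. Let $M(S)$ be the sum of $\omega(x)$ over all vertices $x$ that are not blocked by $S$.
\end{defn}

By~\eqref{eq:central}, a subset of $N^+(u)$ cannot block any of the remaining elements of $N^+(u)$. We will show that a random subset of $N^+(u)$ nevertheless blocks nearly all of the weight.

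For each $x$, choose an edge $e$ that attains the maximum in the definition of $\omega(x)$. Write $F_x=U(e)$, $\delta_x=\delta(e)$ and $\tau_x=\tau(e)$. Thus $F_x\subseteq N^+(x)$, $|F_x|=\delta_xk$ and
\begin{equation}\label{eq:omega}
 \omega(x)=\frac{\delta_x^6}{k\tau_x^3}\le\delta_x^6.
\end{equation}
For any $y\in V$, put $f(x,y)=|F_x\cap N^+(y)|/k$. Call the ordered pair $(x,y)$ \emph{heavy} if $f(x,y)^2\ge8\tau_x$.

\begin{lemma}\label{lem:heavy}
For every $y\in V$, we have $\sum_{x:\,(x,y)\text{ heavy}}f(x,y)^6\le5$.
\end{lemma}
\begin{proof}
Let $s=2^{-i}$ with $i\ge1$. Let $X_s$ be the set of $x$ such that $(x,y)$ is heavy and $s<f(x,y)\le2s$. Every $x\in X_s$ has $\tau_x\le s^2/2$. If $x'<x$ both lie in $X_s$, then Observation~\ref{obs:greedy} gives
\[
 |F_x\cap F_{x'}|\le|F_x\cap N^+(x')|\le s^2k/2.
\]
Suppose that $X_s$ contains $m=2/s$ distinct vertices. The union of the corresponding sets $F_x\cap N^+(y)$ has size greater than
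\[
 msk-\binom m2\frac{s^2k}{2}>2k-k=k.
\]
This is impossible, as $|N^+(y)|=k$. Hence $|X_s|<2/s$, and the sum in the lemma is at most $\sum_s(2/s)(2s)^6=128/31<5$.
\end{proof}

For $u,x\in V$, consider the $\lambda$-element sets
\begin{equation}\label{eq:blockers}
 N^+(u)\cap N^-(z),\qquad z\in Z\cap N^+(x).
\end{equation}
Any set containing one of them blocks $x$. Define $D_u(x)\ge1$ so that the largest pairwise disjoint family of sets of the form~\eqref{eq:blockers} has $D_u(x)-1$ members. The next lemma is the quantitative form of the dichotomy.

\begin{lemma}\label{lem:dichotomy}
For every $u\in V$, we have $\sum_{x\in V}\omega(x)D_u(x)^{-6}=O(k)$.
\end{lemma}
\begin{proof}
Fix $x$, put $D=D_u(x)$, and let $Y\subseteq N^+(u)$ be the union of a largest pairwise disjoint family of sets~\eqref{eq:blockers}. Then $|Y|+1\le\lambda D$. By maximality, $N^-(z)$ meets $Y$ for every $z\in Z\cap N^+(x)$. In other words, $N^+(x)\setminus N^+(Y)$ is disjoint from $Z$. Lemma~\ref{lem:sample} gives
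\[
 \delta_xk=|F_x|\le\lambda D\sqrt k+\sum_{y\in Y}|F_x\cap N^+(y)|.
\]
Choose $y_x\in N^+(u)$ to maximise $f(x,y_x)$. Since $k^{-1/2}\le\sqrt{\tau_x}$, we obtain
\[
 \delta_x/D\le\lambda\bigl(\sqrt{\tau_x}+f(x,y_x)\bigr).
\]

If $(x,y_x)$ is not heavy, then $\delta_x/D\le4\lambda\sqrt{\tau_x}$, and~\eqref{eq:omega} gives $\omega(x)D^{-6}\le(4\lambda)^6/k$. There are at most $k^2$ vertices, so these terms contribute $O(k)$.

If $(x,y_x)$ is heavy, then $\delta_x/D\le2\lambda f(x,y_x)$, and~\eqref{eq:omega} gives $\omega(x)D^{-6}\le(2\lambda)^6f(x,y_x)^6$. Applying Lemma~\ref{lem:heavy} to each of the $k$ vertices of $N^+(u)$ shows that these terms also contribute $O(k)$.
\end{proof}

\begin{lemma}\label{lem:order}
Let $u\in V$ and $x\in N^+(u)$. Order $N^+(u)$ uniformly at random, and let $S_x$ be the set of vertices that precede $x$. Then
\[
 \EE\log\bigl(2k+M(S_x)\bigr)\le\log k+O(1).
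\]
\end{lemma}
\begin{proof}
Generate the order by giving the elements of $N^+(u)$ independent uniform times in $(0,1)$. Condition on the time $t$ of $x$. Each other element of $N^+(u)$ then belongs to $S_x$ independently with probability $t$.

Let $v\in V$ and $D=D_u(v)$. There are $D-1$ disjoint $\lambda$-element subsets of $N^+(u)$, each of which blocks $v$, and at most one of them contains $x$. Hence the conditional probability that $S_x$ does not block $v$ is at most
\[
 \exp\bigl(-t^\lambda(D-2)\bigr)\le e^2\exp(-t^\lambda D)\le 6!\,e^2\,t^{-6\lambda}D^{-6}.
\]
By Lemma~\ref{lem:dichotomy}, $\EE[2k+M(S_x)\mid t]=O(kt^{-6\lambda})$. Jensen's inequality now gives
\[
 \EE\bigl[\log(2k+M(S_x))\mid t\bigr]\le\log k+6\lambda\log(1/t)+O(1).
\]
The lemma follows, since $\int_0^1\log(1/t)\,dt=1$.
\end{proof}

\subsection{Counting digraphs}

The \emph{skeleton} of $G$ consists of the set $Z$, the sets $N^-(z)$ for $z\in Z$, and the lists of all the vertices. It determines the function $\omega$, the blocking relation, and hence the function $M$. The number of possible skeletons is at most
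\begin{equation}\label{eq:skeletons}
 2^n\cdot n^{2nk^{3/4}}\cdot(nk+1)^{nk^{1/3}}=e^{o(nk)}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Fix a skeleton. Using only this skeleton, we generate random sets $R_1,\dots,R_n\subseteq V$ in turn, each by making $k$ successive draws from $V$. Suppose that $R_1,\dots,R_{u-1}$ have been generated, and that $S$ is the set of vertices drawn so far for $R_u$. Let $((y_i,g_i))_{i\le r}$ be the list of $u$, and recall that $y_i<u$. Draw the next vertex $v$ with probability proportional to
\[
 q(v)=\frac1k+\sum_{i=1}^r\frac{g_i}{k}\,\one[v\in R_{y_i}]
      +\omega(v)\,\one[v\text{ is not blocked by }S].
\]
Since $|R_{y_i}|\le k$, we have
\[
 \sum_{v\in V}q(v)\le\frac nk+\sum_{i=1}^rg_i+M(S)\le2k+M(S).
\]

Let $G$ be any $\lambda$-central digraph with this skeleton. Condition on $R_y=N^+(y)$ for all $y<u$, and let $p_u$ be the conditional probability that $R_u=N^+(u)$. Suppose that $S\subseteq N^+(u)$ and $x\in N^+(u)\setminus S$. The first two terms of $q(x)$ sum to at least $\phi(ux)$, by Definition~\ref{def:weights}. The third term equals $\omega(x)$, because $S$ does not block $x$. Thus $q(x)\ge w(ux)$.

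Summing over the $k!$ orders in which $N^+(u)$ can be drawn, and then using Jensen's inequality and Lemma~\ref{lem:order}, we get
\begin{align*}
 p_u&\ge k!\;\EE\prod_{x\in N^+(u)}\frac{w(ux)}{2k+M(S_x)}\\
 &\ge k!\,k^{-k}e^{-O(k)}\prod_{x\in N^+(u)}w(ux)
  \;\ge\; e^{-O(k)}\prod_{x\in N^+(u)}w(ux).
\end{align*}
Therefore the event that $R_u=N^+(u)$ for all $u$ has probability at least $e^{-O(nk)}w(G)$. These events are disjoint for distinct $G$, so the digraphs with a given skeleton have total weight at most $e^{O(nk)}$. Together with~\eqref{eq:skeletons}, this proves the proposition.
\end{proof}

\section{Typical structure}\label{sec:typical}

We now show that a digraph with no large directed cut has a much larger weight than Lemma~\ref{lem:triangle} guarantees.

Let $V=P\sqcup Q$, and let $e(P,Q)$ be the number of edges from $P$ to $Q$. Call a triple in $\mathcal T$ \emph{uncut} if its vertices all lie in $P$ or all lie in $Q$. Every other triple has exactly one edge from $P$ to $Q$. The number of uncut triples is therefore
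\begin{equation}\label{eq:uncut}
 \lambda nk-3\lambda e(P,Q).
\end{equation}
In particular, $e(P,Q)\le nk/3$.

\begin{defn}
The \emph{cut defect} of $G$ is $\cutdef(G)=nk/3-\max e(P,Q)$, where the maximum is over all partitions $V=P\sqcup Q$.
\end{defn}

\begin{lemma}\label{lem:stability}
We have $w(G)\ge k^{-nk/3+\cutdef(G)/6}\exp(-12nk)$.
\end{lemma}
\begin{proof}
Take $P=\{x:\omega(x)>k^{-1/2}\}$ and $Q=V\setminus P$. We claim that every uncut triple satisfies
\begin{equation}\label{eq:gain}
 w(e_1)w(e_2)w(e_3)\ge k^{-5/6}(\delta_1\delta_2\delta_3)^{12}.
\end{equation}

Suppose first that none of its edges is stray, so that $\tau_i=\phi_i$ for all $i$. A weighted geometric mean of the bounds in~\eqref{eq:two-bounds} gives
\[
 w(e_i)\ge\phi_i^{3/4}\left(\frac{\delta_{i+1}^6}{k\phi_{i+1}^3}\right)^{1/4}.
\]
The product of the right-hand sides is $k^{-3/4}(\delta_1\delta_2\delta_3)^{3/2}$, which implies~\eqref{eq:gain}.

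We may now assume that $e_1$ is stray, so that $w(e_3)\ge\omega(x_1)\ge\delta_1^6$. If the triple lies in $Q$, then $\delta_1^6\le k^{-1/2}$. Hence $k^{-1}\ge k^{-1/2}\delta_1^6$, and~\eqref{eq:gain} follows from Lemma~\ref{lem:triangle}. If the triple lies in $P$, then $w(e_1)$ and $w(e_2)$ both exceed $k^{-1/2}$. In addition, $w(e_1)\ge\delta_2^6$ if $e_2$ is stray, and $w(e_2)\ge k^{-1/3}$ if it is not. Either way, $w(e_1)w(e_2)\ge k^{-5/6}\delta_2^6$. This proves the claim.

By~\eqref{eq:uncut}, at least $3\lambda\cutdef(G)$ triples are uncut. Use~\eqref{eq:gain} for these and Lemma~\ref{lem:triangle} for the others. Multiplying over $\mathcal T$ gives
\[
 w(G)^{3\lambda}\ge k^{-\lambda nk+\lambda\cutdef(G)/2}\prod_e\delta(e)^{36\lambda},
\]
and the lemma follows from Observation~\ref{obs:greedy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
By Lemma~\ref{lem:stability} and Proposition~\ref{prop:sum}, the number of $G$ with $\cutdef(G)>Knk/\log k$ is at most
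\[
 k^{nk/3}\exp\bigl(-Knk/6+O(nk)\bigr),
\]
where the implicit constant does not depend on $K$. In Section~\ref{sec:lower} we show that $C(k,\lambda)\ge k^{nk/3}e^{-O(nk)}$. The ratio of these quantities is at most $e^{-nk}$ once $K$ is sufficiently large.
\end{proof}

\section{Lower bound}\label{sec:lower}

We start from one solution and rearrange the edges of a large directed cut. The following observation allows many rearrangements to be made independently.

\begin{obs}\label{obs:switch}
Let $A$ be the adjacency matrix of a $\lambda$-central digraph, and let $P$ and $Q$ be disjoint sets of vertices. Let $\Delta=\sum_i\Delta_i$, where each $\Delta_i$ has zero row and column sums and is supported on a set $P_i\times Q_i\subseteq P\times Q$. Suppose that, for each $i$, the vertices of $P_i$ all have the same in-neighbourhood and the vertices of $Q_i$ all have the same out-neighbourhood. Then $(A+\Delta)^2=\lambda J$.
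\end{obs}
\begin{proof}
The columns of $A$ indexed by $P_i$ are equal and $\Delta_i$ has zero column sums, so $A\Delta_i=0$. Similarly, $\Delta_iA=0$. Finally, $\Delta^2=0$ because $P\cap Q=\emptyset$.
\end{proof}

Put $\Pi(h)=\prod_{i=1}^hi^{(h-i)^2}$. Since $\int_0^1(1-t)^2\log t\,dt=-11/18$, comparison with the integral gives
\begin{equation}\label{eq:Pi}
 \log\Pi(h)=\tfrac13h^3\log h-\tfrac{11}{18}h^3+O(h^2\log h).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower} and of the lower bound in Theorem~\ref{thm:lambda}]
Let $g=\gcd(k,n)$, and write $k=ag$ and $n=bg$. Then $a^2g=\lambda b$ and $\gcd(a,b)=1$, so $g=bc$ for some integer $c$. Thus
\[
 \lambda=a^2c,\qquad k=abc,\qquad n=b^2c.
\]
When $\lambda=1$, we have $a=c=1$ and $b=k$. In general $b\ge k/\lambda$, so we may assume that $b\ge a$.

Identify $\ZZ_b$ with $\{0,\dots,b-1\}$, in its usual order. Let $G_0$ be the digraph on $\ZZ_b\times\ZZ_b\times[c]$ with edges
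\[
 (x,y,\alpha)\to(y+j,z,\beta),\qquad 0\le j<a.
\]
The walks of length two from $(x,y,\alpha)$ to $(x',y',\alpha')$ have middle vertices $(y+j,x'-j',\beta)$, where $0\le j,j'<a$ and $\beta\in[c]$. There are $a^2c=\lambda$ of these, so $G_0$ is $\lambda$-central. The in-neighbourhood of a vertex of $G_0$ depends only on its first coordinate, and the out-neighbourhood only on its second.

For $x,z\in\ZZ_b$, let $I_{xz}=\{y:\max\{x,z\}<y\le b-a\}$. For each tuple $(x,z,\alpha,\beta,j)$, choose a permutation $\sigma$ of $I_{xz}$ that preserves residues modulo $a$. For every $y\in I_{xz}$, replace the edge $(x,y,\alpha)\to(y+j,z,\beta)$ by
\[
 (x,y,\alpha)\to(\sigma(y)+j,z,\beta).
\]
Here $\sigma(y)+j\le b-1$, so no reduction modulo $b$ takes place, and $j$ can be recovered from the residue of $\sigma(y)+j$ modulo $a$. It follows that no multiple edges arise, and that distinct choices of permutations give distinct digraphs.

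Each permutation changes the adjacency matrix by a matrix with zero row and column sums, supported on
\[
 \{(x,y,\alpha):y>x\}\times\{(y,z,\beta):y>z\},
\]
where only $y$ varies in each factor. Let $P$ be the set of vertices whose first coordinate is smaller than the second, and let $Q$ be the set of those whose first coordinate is larger. Observation~\ref{obs:switch} then shows that every digraph constructed in this way is $\lambda$-central.

Each tuple allows at least $|I_{xz}|!\,a^{-|I_{xz}|}$ permutations. For $1\le i\le b-a$, exactly $(b-a+1-i)^2$ pairs $(x,z)$ satisfy $|I_{xz}|\ge i$. Hence $\prod_{x,z}|I_{xz}|!=\Pi(b-a+1)$. Since $\sum_{x,z}|I_{xz}|\le b^3$, we conclude that
\[
 C(k,\lambda)\ge\bigl(a^{-b^3}\,\Pi(b-a+1)\bigr)^{ac^2}.
\]
For $\lambda=1$ this reads $C(k)\ge\Pi(k)$, which with~\eqref{eq:Pi} is Theorem~\ref{thm:lower}. In general, $ac^2b^3=nk$ and $\log b=\log k+O_\lambda(1)$, so~\eqref{eq:Pi} gives $\log C(k,\lambda)\ge\frac13nk\log k-O_\lambda(nk)$.
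\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:lambda}. A similar construction works for digraphs with unique walks of any fixed length, which were studied by Mendelsohn~\cite{Mendelsohn} and by Malyshev and Tarakanov~\cite{MT}. Let $C_m(k)$ be the number of zero-one matrices of order $k^m$ with $A^m=J$.

\begin{prop}\label{prop:powers}
For every fixed $m\ge2$,
\[
 \frac{m-1}{m+1}-o(1)\le\frac{\log C_m(k)}{k^{m+1}\log k}\le m-1+o(1).
\]
\end{prop}
\begin{proof}
Every row of such a matrix has $k$ ones, so $C_m(k)\le\binom{k^m}{k}^{k^m}$. This gives the upper bound.

For the lower bound, divide $[k]$ as equally as possible into $\lfloor\log k\rfloor$ consecutive intervals, called \emph{levels}. A word $x_0\cdots x_m\in[k]^{m+1}$ has a \emph{peak} at $j$ if $1\le j\le m-1$ and $x_j$ lies in a higher level than every other letter. For each such $j$, each choice of the other $m$ letters, and each level above theirs, choose a permutation of that level. Define a digraph on $[k]^m$ with one edge for each word $x_0\cdots x_m$. This edge goes from $x_0\cdots x_{m-1}$ to $x_1\cdots x_m$, except that the peak letter, if there is one, is replaced in the head by its image under the chosen permutation. The last letter is never changed, so there are no multiple edges, and distinct choices give distinct digraphs.

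A walk of length $m$ involves $2m$ letters, of which $m$ are present at the start and $m$ are appended. Its endpoints give the initial values of the former and the final values of the latter. Letters never change level, so the endpoints determine all the levels, and hence the steps at which each letter is a peak. At such a step, the permutation applied to the letter depends only on the values of letters in lower levels. By induction on the level, the endpoints determine the value of every letter at every step. The $k^m$ walks of length $m$ from a given vertex therefore have distinct ends, so $A^m=J$.

A proportion $\frac{m-1}{m+1}-o(1)$ of all words have a peak. These words fall into classes of size $k^{1-o(1)}$, and we chose an arbitrary permutation for each class. The lower bound follows from $s!\ge(s/e)^s$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:main} shows that $C(k)^{3/k^3}/k$ stays between two positive constants, and Theorem~\ref{thm:lower} shows that its lower limit is at least $e^{-11/6}$. Our upper bound does not identify the constant.

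\begin{question}
Does $C(k)^{3/k^3}/k$ converge as $k\to\infty$? If so, is the limit $e^{-11/6}$?
\end{question}

The rank of a zero-one solution of $A^2=J$ of order $k^2$ lies between $k$ and $\lfloor(k^2+1)/2\rfloor$; see~\cite{Shader,CDLP}. It would be interesting to know where a typical solution falls in this range.

\begin{question}
Does almost every central digraph on $k^2$ vertices have an adjacency matrix of rank $(\frac12-o(1))k^2$?
\end{question}

Finally, Theorem~\ref{thm:main} says that the lower bound in Proposition~\ref{prop:powers} is sharp when $m=2$. For larger $m$, the proposition gives only the order of magnitude of $\log C_m(k)$.

\begin{question}
Is $\log C_m(k)=\bigl(\frac{m-1}{m+1}+o(1)\bigr)k^{m+1}\log k$ for every fixed $m\ge3$?
\end{question}

\end{document}
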